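\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem*{counter*}{Counterexample}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{ass}[theorem]{Assumption}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Gs}{G_{\mathrm{sc}}}
\newcommand{\Gad}{G_{\mathrm{ad}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\WXF}{W\mathrm{XF}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\title[Model completeness of split semisimple groups]{Model completeness of split semisimple groups:\\ a short proof and a counterexample}
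\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}. Primary 03C10; Secondary 03C60, 20G15}

\begin{document}

\begin{abstract}
Let $G$ be a split semisimple group over a model complete field $K$. We give a short proof that the commutator subgroup $G(K)'$ is model complete, and that $G(K)$ is model complete if $G(K)'$ has finite index or $G$ is a direct product of almost simple groups. Hoffmann, Kowalski, Tran and Ye state the result for $G(K)$ with no extra hypothesis. We show that in this generality it is false.
\end{abstract}

\maketitle

\section{Introduction}
A structure is \emph{model complete} if every embedding between models of its complete theory is elementary. We take fields in the language of rings and groups in the language of groups, without named parameters. Algebraically closed, real closed and $p$-adically closed fields are model complete. They are also \emph{bounded}: they have finitely many extensions of each degree. Johnson and Ye \cite{JY}, and then Szachniewicz and Ye \cite{SY}, obtained unbounded model complete fields by forbidding rational points on a fixed variety.

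The main theorem of Hoffmann, Kowalski, Tran and Ye \cite[Theorem 3.3]{HKTY} asserts that both $G(K)'$ and $G(K)$ are model complete whenever $G$ is split semisimple and $K$ is model complete. The aim of this paper is to simplify the proof. It turns out that the statement needs a correction as well.

\begin{theorem*}
Suppose that $G$ is a split semisimple group over a model complete field $K$.
\begin{enumerate}
\item The commutator subgroup $G(K)'$ is model complete.
\item The group $G(K)$ is model complete in each of the following cases:
\begin{enumerate}
\item $G(K)'$ has finite index in $G(K)$;
\item $G$ is a direct product of almost simple groups.
\end{enumerate}
\end{enumerate}
\end{theorem*}

Item (1) is the assertion of \cite{HKTY} about $G(K)'$ at full strength. Item (2a) covers every $G$ if the groups $K^*/K^{*n}$ are finite, in particular if $K$ is bounded. Item (2b) covers every $K$ if $G$ is almost simple, simply connected or adjoint. The characteristic is arbitrary throughout. We do not prove the unrestricted assertion about $G(K)$, because it is false (see Theorem \ref{counter}).

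\begin{counter*}
For the split group $G=\SO_4=(\SL_2\times\SL_2)/\mu_2$, there is a model complete field $L$ of characteristic $0$ such that $G(L)$ is not model complete.
\end{counter*}

As in \cite{HKTY}, the proof of the Main Theorem starts from the Borel--Tits Theorem. It attaches to a group embedding $G(L)\to G(M)$ one field embedding $L\to M$ for each simple factor, and the difficulty is to handle these maps simultaneously. We take $M$ to be a homogeneous elementary extension of $L$, so that each of them extends to an \emph{automorphism} of $M$. From these we build an automorphism of the big group, and no formula has to be analysed. This replaces the multi-sorted arguments, the Galois descent, the list of centres of simple groups, the theorem on automorphisms of finite commutative groups and the cyclotomic construction of \cite{HKTY}.

Several ingredients come from earlier work. The dimension count in Proposition \ref{factor}, the use of the finite centre to compare kernels, and the observation that only the image of an embedding matters are adapted from \cite{HKTY}. The reduction to groups of rational points in Lemma \ref{test} is a version of an idea of Johnson \cite[Theorem 2.17]{HKTY}. Fr\k{a}cek and Kowalski \cite{FK} treat the Heisenberg group by writing an embedding as a single field embedding followed by an automorphism. The counterexample rests on the existence theorem of \cite{SY}, and its use of Weil restriction and of amalgamation is modelled on \cite{JY}.

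Section \ref{secprep} contains the preparations and Section \ref{secmain} the proof of the Main Theorem. Section \ref{seccounter}, which is independent of them, contains the counterexample.

\section{Embeddings between groups of rational points}\label{secprep}
Finite structures are model complete, so we fix an \emph{infinite} model complete field $K$ and a split semisimple group $G$ over $K$. All models of $\Th(K)$ are perfect, since in positive characteristic the Frobenius embedding is elementary, hence onto.

\subsection{Background on split groups}
\begin{notation}
Being split, $G$ comes from a split group over the prime field, and we choose all of the following over the prime field:
\begin{itemize}
\item the simply connected cover $\pi:\Gs=S_1\times\dots\times S_r\to G$, with each $S_i$ almost simple;
\item a split maximal torus $T$ of $G$ and a system $\Delta$ of simple roots;
\item root homomorphisms $x_{\pm\alpha}:\mathbb{G}_{\mathrm a}\to\Gs$ for $\alpha\in\Delta$, coming from the usual maps $\SL_2\to\Gs$.
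\end{itemize}
We put $G_i=\pi(S_i)$, and write $Z$ for the centre of $G$ and $\Gad$ for $G/Z$. The smooth connected normal subgroups of $G$ are the products of some of the $G_i$.
\end{notation}

The first fact is classical; see \cite[\S\S3--5]{StLec} and \cite[\S6]{BT}.

\begin{fact}\label{chev}
Let $F$ be an infinite field of the same characteristic as $K$.
\begin{enumerate}
\item The elements $x_{\pm\alpha}(t)$, for $\alpha\in\Delta$ and $t\in F$, generate $\Gs(F)$. Each $S_i(F)$ is perfect and Zariski dense in $S_i$, and its proper normal subgroups are finite.
\item We have $G(F)'=\pi(\Gs(F))$ and $G(F)=T(F)G(F)'$. For $n=\deg\pi$, the $n$-th powers in $T(F)$ lie in $G(F)'$.
\end{enumerate}
\end{fact}

Thus one formula without parameters defines $G(F)'$ in all such $F$, and $G(F)'$ has finite index if $F^*/F^{*n}$ is finite. By density, for any field $M\supseteq F$ the centralizer of $G(F)'$ in $G(M)$ is the finite group $Z(M)$.

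\begin{fact}\label{isog}
Let $\beta:\Gs\to G$ be an isogeny over a field $M$ of characteristic exponent $p$. After composing $\beta$ with conjugation by an element of $\Gad(M)$, there are a permutation $\alpha\mapsto\alpha^*$ of $\Delta$ and powers $q_\alpha$ of $p$ such that for all $\alpha,\eta\in\Delta$,
$$\beta(x_{\pm\alpha}(t))=\pi\bigl(x_{\pm\alpha^*}(t^{q_\alpha})\bigr),\qquad
q_\alpha\langle\alpha,\eta^\vee\rangle=q_\eta\langle\alpha^*,(\eta^*)^\vee\rangle .$$
An isogeny of this form is defined over the prime field.
\end{fact}

This is the standard description of an isogeny on root groups \cite{StIsog}. An element of $G(M)$ matches the split tori and Borel subgroups \cite[20.9]{Borel}, and an element of the adjoint torus removes the scalars on the simple root groups. Together with Fact \ref{chev}, it shows that $\beta(\Gs(M))=G(M)'$ whenever $M$ is infinite and perfect.

\begin{theorem}[Borel--Tits {\cite[(A)]{BT}}; see also {\cite[1.3]{StBour}}]\label{bt}
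Let $L,M$ be infinite fields, $S$ a split, simply connected, almost simple group over $L$, and $H$ an absolutely almost simple group over $M$. Every homomorphism $S(L)\to H(M)$ with Zariski dense image has the form $\beta\circ\varphi$, where $\varphi:L\to M$ is a field embedding and $\beta:{}^{\varphi}S\to H$ is an isogeny over $M$.
\end{theorem}

Our groups $S_i$ are defined over the prime field, so ${}^{\varphi}S_i=S_i$.

\subsection{A test for model completeness}
Let $\Gamma(F)$ stand either for $G(F)$ or for $G(F)'$. In both cases $L\preccurlyeq M$ implies $\Gamma(L)\preccurlyeq\Gamma(M)$.

\begin{ass}\label{hom}
The fields $L\preccurlyeq M$ are models of $\Th(K)$, and $M$ is strongly $|L|^+$-homogeneous. That is, every partial elementary map of $M$ with domain of size at most $|L|$ extends to an automorphism.
\end{ass}

By model completeness, \emph{every field embedding $L\to M$ then extends to an automorphism of $M$}.

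\begin{lemma}\label{test}
Suppose that for all $L,M$ as in Assumption \ref{hom} and every embedding $f:\Gamma(L)\to\Gamma(M)$, some automorphism of $\Gamma(M)$ maps $\Gamma(L)$ onto $f(\Gamma(L))$. Then $\Gamma(K)$ is model complete.
\end{lemma}
\begin{proof}
Let $A\subseteq B$ be models of $\Th(\Gamma(K))$. By compactness we may assume $A\preccurlyeq\Gamma(L)$ for some $L\equiv K$. An existential sentence over $A$ which holds in $\Gamma(L)$ holds in $A$, hence in $B$. So compactness also gives $M\equiv K$ with $B\preccurlyeq\Gamma(M)$ and an embedding $f:\Gamma(L)\to\Gamma(M)$ over $A$. Enlarge $M$ so that it contains an elementary copy of $L$ and is strongly $|L|^+$-homogeneous \cite[Section 10.2]{Hodges}. The hypothesis, applied to this copy, gives $f(\Gamma(L))\preccurlyeq\Gamma(M)$. Hence both $A$ and $B$ are elementary in $\Gamma(M)$, and $A\preccurlyeq B$.
\end{proof}

\subsection{Applying the Borel--Tits Theorem}
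\begin{prop}\label{factor}
Under Assumption \ref{hom}, let $f:G(L)'\to G(M)$ be an embedding. There are $\sigma_1,\dots,\sigma_r\in\Aut(M)$, a permutation $\tau$, and an isogeny $\beta:\Gs\to G$ over $M$ with $\beta(S_i)=G_{\tau(i)}$, such that the homomorphism
$$\rho:\Gs(M)\to G(M),\qquad \rho(s_1,\dots,s_r)=\beta(\sigma_1s_1,\dots,\sigma_rs_r)$$
agrees with $f\pi$ on $\Gs(L)$.
\end{prop}
\begin{proof}
Let $H_i$ be the Zariski closure of $f\pi(S_i(L))$ in $G(M^{\alg})$. By Fact \ref{chev}(1), $H_i$ is connected and not solvable, so it has a simple adjoint quotient $D_i$. Theorem \ref{bt}, applied to $S_i(L)\to D_i(M^{\alg})$, gives $\dim D_i=\dim S_i$. The centre of $H_i$ has trivial image in $D_i$, so
$$\dim H_i-\dim Z(H_i)\geqslant\dim S_i .$$
The $H_i$ commute with each other. Hence multiplication $\prod H_i\to G$ is a homomorphism with kernel inside $\prod Z(H_i)$. Its image has dimension at least $\sum\dim S_i=\dim G$, so it is onto and every $H_i$ is normal. Thus each $H_i$ is the product of a nonempty set of the $G_j$. These $r$ sets are disjoint because no $G_j$ is commutative. Therefore $H_i=G_{\tau(i)}$ for a permutation $\tau$.

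Now Theorem \ref{bt} applies to $f\pi:S_i(L)\to G_{\tau(i)}(M)$ and writes it as $\beta_i\circ\varphi_i$. Extend $\varphi_i$ to $\sigma_i\in\Aut(M)$ and put $\beta(s_1,\dots,s_r)=\beta_1(s_1)\cdots\beta_r(s_r)$.
\end{proof}

\section{Proof of the Main Theorem}\label{secmain}
We check the hypothesis of Lemma \ref{test}. Fix $L,M$ as in Assumption \ref{hom} and an embedding $f:\Gamma(L)\to\Gamma(M)$. Let $\sigma_i,\tau,\beta,\rho$ be given by Proposition \ref{factor} for $f|_{G(L)'}$.

\begin{proof}[Proof in the case of $G(K)'$]
Since $M$ is perfect, both $\rho$ and $\pi$ map $\Gs(M)$ onto $G(M)'$. A finite normal subgroup of a connected group is central, so both kernels lie in the centre of $\Gs(M)$. This centre is finite and definable without parameters, hence contained in $\Gs(L)$. There $\rho=f\pi$ with $f$ injective, so the two kernels are equal. Therefore
$$\rho=\gamma\pi\quad\text{for some }\gamma\in\Aut(G(M)'),$$
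and $\gamma$ extends $f|_{G(L)'}$.
\end{proof}

\begin{proof}[Proof in the case of $G(K)$, when $G(K)'$ has finite index]
Since $L\preccurlyeq M$ and the index is finite,
$$G(M)=G(M)'\,G(L),\qquad G(M)'\cap G(L)=G(L)'.$$
We glue $f$ to the automorphism $\gamma$ just constructed. For this we need
\begin{equation}\label{twine}
\gamma(gyg^{-1})=f(g)\gamma(y)f(g)^{-1}\qquad (g\in G(L),\ y\in G(M)').
\end{equation}
It suffices to take $y=\pi(s)$ with $s\in S_i(M)$. Conjugation by $g$ lifts to an algebraic automorphism $c$ of $S_i$. In terms of $u=\sigma_is$, equation \eqref{twine} reads
$$\beta\bigl(({}^{\sigma_i}c)(u)\bigr)=f(g)\beta(u)f(g)^{-1}.$$
Both sides are morphisms in $u$. They agree on the dense set $S_i(\sigma_iL)$, because $\gamma=f$ on $G(L)'$. So they agree everywhere.

It follows that $\widehat\gamma(yg)=\gamma(y)f(g)$ is a well-defined endomorphism of $G(M)$ extending $\gamma$ and $f$. Its kernel meets the normal subgroup $G(M)'$ trivially, so centralizes it. Thus the kernel lies in $Z(M)\subseteq G(L)$, where $\widehat\gamma=f$ is injective. So $\widehat\gamma$ is injective. As it maps the finite index subgroup $G(M)'$ onto itself, it is an automorphism.
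\end{proof}

\begin{proof}[Proof in the case of $G(K)$, when $G=G_1\times\dots\times G_r$]
We are free to compose $f$ with automorphisms of $G(M)$. First we conjugate so that $\beta$ has the form in Fact \ref{isog}; it then commutes with field automorphisms. Next we apply $\sigma_i^{-1}$ to the direct factor $G_{\tau(i)}(M)$, for each $i$. Now $f\pi=\beta$ on $\Gs(L)$, so $f(G(L)')=G(L)'$. It is enough to show that $f(G(L))=G(L)$.

By Noetherianity, some finite tuple $\bar y$ from $G(L)'$ has centralizer $Z(M)$ in $G(M)$. For $g\in G(L)$, the element $f(g)$ normalizes $G(L)'$, so it conjugates $\bar y$ to a tuple $\bar z$ from $G(L)'$. The elements conjugating $\bar y$ to $\bar z$ form a finite $L$-definable set. Hence $f(g)\in G(L)$.

Let $m$ be the order of the permutation $\alpha\mapsto\alpha^*$. Then $f^m$ sends $\pi(x_{\pm\alpha}(t))$ to $\pi(x_{\pm\alpha}(t^{k_\alpha}))$, where the $k_\alpha$ are powers of $p$ satisfying $k_\alpha\langle\alpha,\eta^\vee\rangle=k_\eta\langle\alpha,\eta^\vee\rangle$. So $k_\alpha$ has a constant value $k_i$ on the Dynkin diagram of $G_i$. Let $\Phi\in\Aut(G(L))$ act on $G_i(L)$ by the field automorphism $t\mapsto t^{k_i}$. The injective endomorphism $e=\Phi^{-1}f^m$ fixes $G(L)'$ pointwise, so $g^{-1}e(g)$ centralizes $G(L)'$ for every $g\in G(L)$. Thus $e$ maps each finite coset $gZ(L)$ into itself, hence onto itself. Therefore $e$ maps $G(L)$ onto $G(L)$, and so does $f$.
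\end{proof}

\section{A counterexample}\label{seccounter}
The group $\SO_4(F)$ defines two copies of $F$ and can compare their square classes. We construct a model complete field with two embeddings which agree on square classes, but which this comparison tells apart. All fields in this section have characteristic $0$.

\subsection{The field}
Let $C$ be the smooth projective curve $y^2=x^6+1$ over $\Qq$, of genus $2$. Put $g=x^2+1$ and $h=y+x^3$. Using $h\cdot(y-x^3)=1$ for the second formula, we find
$$\operatorname{div}g=2\bigl((i,0)+(-i,0)-\infty_+-\infty_-\bigr),\qquad \operatorname{div}h=3(\infty_--\infty_+).$$
Over an algebraically closed field $k$, the function $g$ is not a square, since neither $g$ nor $g\cdot(x^6+1)$ is a square in $k(x)$. The function $h$ is not a cube, since a cube root would have degree $1$.

Near any $P\in C(F)$, the function $g$ is a unit times a square and $h$ is a unit times a cube. Evaluating these units at $P$ gives classes
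$$\delta_2(P)\in F^*/F^{*2},\qquad \delta_3(P)\in F^*/F^{*3},$$
compatible with field embeddings. Call a pair $P,Q\in C(F)$ \emph{forbidden over $F$} if
$$\delta_2(P)=-\delta_2(Q)\quad\text{and}\quad\delta_3(P)=\delta_3(Q).$$
This condition is symmetric. Call $F$ \emph{admissible} if it has no forbidden pair. Since $\delta_2$ is trivial on $C(\Rr)$, the fields $\Rr$ and $\Qq$ are admissible.

Let $W\to C\times C$ be the finite \'etale cover obtained by adjoining a square root of $-g(P)/g(Q)$ and a cube root of $h(P)/h(Q)$. Then $W$ is a smooth, projective, geometrically integral surface, and $F$ is admissible exactly when $W(F)=\varnothing$. Every holomorphic map $\Cc\to W(\Cc)$ is constant, because this is true of $C$.

\begin{theorem}[Szachniewicz--Ye {\cite[Main Theorem]{SY}}, Brody hyperbolic case]\label{sy}
Let $V$ be a geometrically integral projective variety over $\Qq$ such that $V(\Qq)=\varnothing$ and every holomorphic map $\Cc\to V(\Cc)$ is constant. Then the theory of fields $F\supseteq\Qq$ with $V(F)=\varnothing$ has a model companion $V\mathrm{XF}$ in the language of rings.
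\end{theorem}

So every admissible field embeds in a model of $\WXF$, and these models are admissible and model complete. We also use three standard facts.

\begin{fact}\label{std}
\leavevmode
\begin{enumerate}
\item If $F$ is admissible and $Y$ is a smooth geometrically integral curve with $Y(F)\neq\varnothing$, then $F(Y)$ is admissible.
\item A rational map from a product of geometrically integral varieties to $C$ factors through one of the factors. Hence $C(AB)=C(A)\cup C(B)$ for linearly disjoint regular extensions $A,B$ of $\Qq$.
\item If $E/\Qq$ is regular and $e\in E^*$ is an $n$-th power in $E\Qq^{\alg}$, then $e\in\Qq^*E^{*n}$.
\end{enumerate}
\end{fact}

Item (1) holds because a rational map from $Y$ to the projective variety $W$ is a morphism. Item (2) holds because a variety has only finitely many dominant rational maps to $C$ (de Franchis; see \cite{KO} for any dimension), so they cannot vary in a family. Item (3) is Hilbert's Theorem 90 over $\Qq$, applied to the cocycle $\sigma\mapsto\sigma(\sqrt[n]{e})/\sqrt[n]{e}$.

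\begin{lemma}\label{base}
There are $L\models\WXF$, regular over $\Qq$, and an affine point $P_0\in C(L)$ such that $a=h(P_0)$ is not a cube in $L\Qq^{\alg}$.
\end{lemma}
\begin{proof}
Let $F$ be admissible, $N/F$ a proper finite extension, and $R$ the Weil restriction of $W_N$ to $F$. Geometrically, $R$ is a product of at least two copies of $W$, which the Galois group permutes transitively. By Fact \ref{std}(2), a rational map $R\dashrightarrow C$ over $F$ factors through one copy, hence through each, so it is constant. As $W$ is finite over $C\times C$, we get $W(F(R))=W(F)=\varnothing$. Thus $F(R)$ is an admissible regular extension of $F$. On the other hand, $W(F(R)\otimes_FN)=R(F(R))\neq\varnothing$. So $N$ does not embed over $F$ in any admissible extension of $F(R)$.

Start with $F_0=\Qq(C)$, which is admissible by Fact \ref{std}(1), and list its proper finite extensions as $N_0,N_1,\dots$. Obtain $F_{j+1}$ by applying the construction to the field $F_j\otimes_{F_0}N_j$ over $F_j$. Embed $\bigcup_jF_j$ in a model $L$ of $\WXF$. Then no $N_j$ embeds in $L$ over $F_0$, so $L$ is regular over $\Qq(C)$. Hence $L\Qq^{\alg}$ is regular over $\Qq^{\alg}(C)$, and we take for $P_0$ the generic point of $C$.
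\end{proof}

\subsection{Two embeddings}
Write $s\sim t$ if $s,t$ are nonzero and $s/t$ is a square. Let $\Theta(v_1,v_2)$ say that there are $x_j,y_j,z_j$ ($j=1,2$) with
$$y_j^2=x_j^6+1,\qquad y_j+x_j^3=v_jz_j^3,\qquad x_1^2+1\sim-(x_2^2+1).$$
Fix $L$ and $a$ from Lemma \ref{base}. A witness for $\Theta(a,a)$ would give a forbidden pair, so $\Theta(a,a)$ fails in $L$.

\begin{prop}\label{two}
There are a model $M\supseteq L$ of $\WXF$ and an embedding $\varphi:L\to M$ such that $b\sim\varphi(b)$ in $M$ for all $b\in L^*$, and $\Theta(a,\varphi(a))$ holds in $M$.
\end{prop}
\begin{proof}
For $b\neq0$, let $Y_b\to C$ be the \'etale cubic cover $h=bz^3$. It is geometrically integral of genus $4$. Put $E=L(Y_a)=L(x,y,z)$. This field is regular over $\Qq$. It is admissible by Fact \ref{std}(1), since $(P_0,1)\in Y_a(L)$.

\medskip\noindent\textbf{Claim.} If $P\in C(E)$ and $\delta_3(P)$ is represented by a rational number, then $P\in C(L)$.

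\begin{proof}[Proof of Claim]
Otherwise $P$ is a nonconstant morphism $Y_a\to C$, and over $L\Qq^{\alg}$ it lifts to $\psi:Y_a\to Y_1$. By Riemann--Hurwitz, $\psi$ is an isomorphism. It differs from the isomorphism $z\mapsto\sqrt[3]{a}\,z$ by an automorphism of $Y_1$. There are finitely many such automorphisms, so all are defined over $\Qq^{\alg}$. Hence $\sqrt[3]{a}\in L\Qq^{\alg}$, contrary to Lemma \ref{base}.
\end{proof}

Let $\varphi:E\to\varphi(E)$ be an isomorphism onto a copy of $E$ which is algebraically independent from $E$ over $\Qq$. Choose $b_j\in L^*$ ($j\in J$) representing a basis of $L^*/\Qq^*L^{*2}$. The cover $Y_a\to C$ has odd degree, so $g\notin L^*E^{*2}$. Thus $g$ and the $b_j$ are independent modulo $\Qq^*E^{*2}$. By Fact \ref{std}(3), they remain independent modulo squares in $E\Qq^{\alg}$. It follows that
$$A=E\Bigl(\sqrt{g},\ \sqrt{b_j}:j\in J\Bigr),\qquad B=\varphi(E)\Bigl(\sqrt{-\varphi(g)},\ \sqrt{\varphi(b_j)}:j\in J\Bigr)$$
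are regular over $\Qq$. Being algebraically independent, they are linearly disjoint. Inside $AB$, let $F$ be generated by $E$, $\varphi(E)$ and the quotients
$$\sqrt{g}\big/\sqrt{-\varphi(g)},\qquad \sqrt{b_j}\big/\sqrt{\varphi(b_j)}\quad(j\in J).$$
In $F$ we have $b\sim\varphi(b)$ for all $b\in L^*$, and $(x,y,z)$ together with its image under $\varphi$ witnesses $\Theta(a,\varphi(a))$. It remains to show that $F$ is admissible, for then any model $M\supseteq F$ of $\WXF$ will do.

An automorphism of $A/E$ changes the signs of some of the square roots. Making the same changes in $B$ extends it to an automorphism of $AB$ over $F$. So $F\cap A=E$, and likewise $F\cap B=\varphi(E)$. Since $AB$ is regular over $A$ and over $B$, both $E$ and $\varphi(E)$ are relatively algebraically closed in $F$. In particular, no two points of $C(E)$ form a forbidden pair over $F$, and the same holds for $C(\varphi(E))$. By Fact \ref{std}(2),
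$$C(F)=C(E)\cup C(\varphi(E)).$$
So a forbidden pair over $F$ would have the form $P,\varphi(Q)$ with $P,Q\in C(E)$.

Suppose there is such a pair, and let $e,d\in E^*$ represent $\delta_3(P),\delta_3(Q)$. Then $e/\varphi(d)$ is a cube in $F$. It is already a cube in $E\varphi(E)$, since $F$ is obtained by adjoining square roots. So $e$ is a cube in $E\cdot\varphi(E)^{\alg}$. This field is regular over $E\Qq^{\alg}$, so $e$ is a cube in $E\Qq^{\alg}$. By Fact \ref{std}(3) we may take $e\in\Qq^*$. Then $e/\varphi(d)$ lies in $\varphi(E)$ and is a cube there, so we may take $d=e$ as well.

The Claim now gives $Q\in C(L)$. Since $b\sim\varphi(b)$ for $b\in L^*$, we have $\delta_2(Q)=\delta_2(\varphi(Q))$ over $F$. Hence $P,Q\in C(E)$ form a forbidden pair over $F$, a contradiction.
\end{proof}

\subsection{The group}
\begin{theorem}\label{counter}
Let $G=(\SL_2\times\SL_2)/\mu_2$, with $\mu_2$ embedded diagonally, and let $L$ be the model complete field from Lemma \ref{base}. Then $G(L)$ is not model complete.
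\end{theorem}
\begin{proof}
By Hilbert's Theorem 90, for every field $F$ we have
$$G(F)=\{(X,Y)\in\GL_2(F)^2:\det X=\det Y\}\big/\{(\lambda,\lambda):\lambda\in F^*\}.$$
Write $(X:Y)$ for the class of $(X,Y)$. Put $D=\diag(2,1/2)$ and
$$u(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad u_1(s)=(u(s):1),\qquad u_2(s)=(1:u(s)).$$

We first express $\Theta$ in the group, with the parameters $(D:D)$, $u_1(1)$ and $u_2(1)$. Since $D$ has nonzero trace, it is conjugate to no other scalar multiple of itself. So the centralizer $T(F)$ of $(D:D)$ consists of the classes of pairs of diagonal matrices. The element $(\diag(s_1,s_2):\diag(t_1,t_2))$ conjugates $u_1(w)$ to $u_1(sw)$ and $u_2(w)$ to $u_2(tw)$, where $s=s_1/s_2$ and $t=t_1/t_2$. As $s_1s_2=t_1t_2$, the pairs $(s,t)$ which occur are exactly those with $s\sim t$. Therefore the following are existentially definable, uniformly in $F$:
\begin{itemize}
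\item the set $u_j(F)$, which is the $T(F)$-orbit of $u_j(1)$ together with $1$;
\item its field operations: addition is the group law, and multiplication by $s\neq0$ is conjugation by any element of $T(F)$ taking $u_j(1)$ to $u_j(s)$;
\item the set $\{(u_1(s),u_2(t)):s\sim t\}$, which is the $T(F)$-orbit of $(u_1(1),u_2(1))$.
\end{itemize}
In $\Theta$, the variables of index $1$ meet those of index $2$ only through $\sim$. So there is an existential group formula $\theta$, with these three parameters, such that for all $F$ and all $v_1,v_2\in F$,
$$G(F)\models\theta(u_1(v_1),u_2(v_2))\iff F\models\Theta(v_1,v_2).$$

Now take $M$ and $\varphi$ from Proposition \ref{two}. Then $L\preccurlyeq M$, so $G(L)\equiv G(M)$. Regard $L^{\alg}$ as a subfield of $M^{\alg}$ and extend $\varphi$ to it. For $b\in L^*$ put $\chi(b)=\sqrt b/\varphi(\sqrt b)$. This does not depend on the choice of the root, so $\chi$ is multiplicative. Its values lie in $M$, because $\chi(b)^2=b/\varphi(b)$ is a square in $M$. Define
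$$f:G(L)\to G(M),\qquad f(X:Y)=\bigl(X:\chi(\det Y)\,\varphi(Y)\bigr).$$
The two matrices on the right have the same determinant, and the formula fixes each pair $(\lambda,\lambda)$. So $f$ is a well-defined homomorphism. An element of its kernel has $X$ scalar, and we may take $X=1$. Then $\det Y=1$ and $\varphi(Y)=1$. Hence $f$ is injective.

Finally, $f$ fixes the three parameters and $u_1(a)$, and it sends $u_2(a)$ to $u_2(\varphi(a))$. The formula $\theta(u_1(a),u_2(a))$ fails in $G(L)$, while $\theta(u_1(a),u_2(\varphi(a)))$ holds in $G(M)$. So $f$ is not elementary.
\end{proof}

\begin{remark}
The map $f$ above is of the kind which \cite[Proposition 2.25]{HKTY} asserts to be $1$-elementary, so that proposition fails. Its proof treats certain subgroups of $G(L)$, indexed by finite extensions, as uniformly definable in two unrelated copies of $L$. For $\SO_4$ this requires matching the square classes of the two copies, which is not definable when there are infinitely many classes. The proof for $G(K)'$ in \cite{HKTY} does not use that proposition.
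\end{remark}

\end{document}
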